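# Many-body continuum limit of the Fermi-Hubbard model with non-unitary tunnelings for Dirac fields in curved spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nearest-neighbour tunneling matrices that reproduce a single quantized Dirac field in an arbitrary smooth metric on a spatial torus of any dimension. For a metric that is constant in the past and in the future, we prove that the evolved Dirac sea converges in Fock-space norm to the continuum state, with an error of second order in the lattice spacing. The total number and energy of the created particles converge at the same rate and have asymptotic expansions to all orders. The metric may be inhomogeneous and anisotropic, and may contain ergoregions. Without any assumption on the future, adiabatically subtracted local observables also converge. The construction is illustrated on an expanding universe in 2+1 dimensions.

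## I. Introduction

Fermions in an optical lattice can be made to feel a metric by modulating their tunneling amplitudes [1]. Minář and Grémaud [2] extended this idea to general time-dependent metrics, for which they obtained a Fermi-Hubbard model with non-unitary tunnelings. Their discretization is formal and contains doublers, and their comparison with particle creation in the continuum is qualitative.

Further lattice geometries have since been proposed [3]. Wilson's term [4] has been used to remove the doublers in Euclidean curved space [5] and in an expanding universe [6], and a dictionary exists for all metrics in 1+1 dimensions [7]. In these works the continuum limit rests on a long-wavelength expansion or on numerical evidence, as it does in a recent study of backreaction [8]. Rigorous limits are known for one-particle Dirac operators in flat space [9] and for the conformal dynamics of free fermions in 1+1 dimensions [10].

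A long-wavelength expansion does not control the state of a simulator. In $n$ spatial dimensions and at lattice spacing $a$, the Dirac sea contains of order $a^{-n}$ fermions, most of them near the cutoff. An excitation probability of order $a^n$ per mode would already spoil the total particle number. An inhomogeneous metric couples these modes, and behind a horizon some of them have zero energy [11].

Here we give tunnelings for which the whole many-body state converges, with error $O(a^2)$. To our knowledge, neither this convergence for general metrics nor second-order nearest-neighbour tunnelings for them have been obtained before.

We build on three known ideas. The first is the removal of $O(a)$ errors by a field rotation [12], developed for flat-space Hamiltonians in [13]. The second is the construction of superadiabatic projections [14], applied to continuum Dirac fields in [15]. The third is the error expansion of stable difference schemes [16]. The essential new step is to construct the projections over the whole Brillouin zone, uniformly in $a$.

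Section II contains the mapping and the convergence statements. Section III treats the expanding universe, Sec. IV the consequences for experiments, and Sec. V concludes. The proofs of convergence are in the Appendix.

## II. Theoretical model

### A. Continuum-lattice mapping

Space is the torus $(\mathbb R/2\pi\mathbb Z)^n$, and the lattice spacing is $a=2\pi/L$ with $L$ even. Spinors are antiperiodic, so that $k\in(\mathbb Z+\frac12)^n$. The Brillouin zone (BZ) is $|k_j|<\pi/a$. We seek a Hamiltonian

$$
\hat H(t)=\sum_{x,j}\left[\Psi^\dagger(x)T_j(t,x)\Psi(x+a_j)+{\rm h.c.}\right]+\sum_x\Psi^\dagger(x)V(t,x)\Psi(x),\tag{1}
$$

where $a_j$ is the lattice vector in direction $j$ and $\Psi$ obeys canonical anticommutation relations. Its one-particle operator is denoted by $H_a(t)$.

The metric is

$$
ds^2=N^2dt^2-h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\tag{2}
$$

with smooth coefficients, $N>0$ and $h$ positive definite. The size of the shift $\beta$ is unrestricted. We use the frame $e_0=N^{-1}(\partial_t-\beta^j\partial_j)$, $e_I=e_I^j\partial_j$, where $(e^j_I)=h^{-1/2}$ has inverse $(\theta^I_j)$. We put $\alpha^I=\gamma^0\gamma^I$ and $p_j=-i\partial_j$. In frame components, the spinor derivative is $\nabla_\mu=e_\mu+\frac14\omega_{\mu\nu\rho}\gamma^\nu\gamma^\rho$.

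Substitute $\psi=(\det h)^{-1/4}\Psi$ in the Lagrangian

$$
\mathcal L=N\sqrt{\det h}\,\left[\left(\tfrac i2\bar\psi\gamma^\mu\nabla_\mu\psi+{\rm h.c.}\right)-m\bar\psi\psi\right].
$$

Derivatives of the real prefactor cancel against the conjugate term, and only the totally antisymmetric part of $\omega$ survives. The field $\Psi$ is then canonical, with the known Hamiltonian [17]

$$
H=\tfrac12\{A^j,p_j\}+B,\tag{3}
$$

$$
A^j=Ne^j_I\alpha^I-\beta^j,\qquad B=Nm\gamma^0-\tfrac i4N\omega_{\mu\nu\rho}\gamma^0\gamma^{[\mu}\gamma^\nu\gamma^{\rho]}.
$$

To remove the doublers we add the Wilson term $\frac{ar}2\gamma^0p^2$, with fixed $r\ne0$ and $rm\ge0$. It involves the flat Laplacian and so needs only nearest neighbours, but it causes an error of order $a$. We turn this error into a change of variables. Define the Hermitian operator

$$
G=\tfrac12\{G^j,p_j\},\qquad G^j=\frac{ir}{4N}\,\theta^I_j\gamma^I .\tag{4}
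$$

The field $e^{-iaG}\Psi$ evolves with $H+aH^{(1)}+O(a^2)$, where

$$
H^{(1)}=\partial_tG-i[G,H].\tag{5}
$$

Since $[\gamma^I,\alpha^J]=2\delta^{IJ}\gamma^0$, we have $-i[G^j,A^l]=\frac r2\delta^{jl}\gamma^0$ for every metric. This is the reason for using the inverse frame in Eq. (4): no mixed second derivatives appear.

The Weyl symbols of $G$ and $H$ have degree one in $k$. For such symbols the Moyal product terminates,

$$
f\star g=fg+\tfrac i2(\partial_{x^l}f\,\partial_{k_l}g-\partial_{k_l}f\,\partial_{x^l}g)+\tfrac14\,\partial_{x^l}\partial_{k_j}f\;\partial_{k_l}\partial_{x^j}g .
$$

It gives exactly

$$
H^{(1)}=\tfrac r2\gamma^0p^2+\tfrac12\{\tilde A^j,p_j\}+\tilde B,\tag{6}
$$

with the Hermitian matrices

$$
\begin{aligned}
\tilde A^j&=\partial_tG^j-i[G^j,B]+\tfrac12\{A^l,\partial_lG^j\}-\tfrac12\{G^l,\partial_lA^j\},\\
\tilde B&=-\tfrac12\{G^l,\partial_lB\}-\tfrac i4[\partial_lG^j,\partial_jA^l].
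\end{aligned}\tag{7}
$$

Discretizing $H+aH^{(1)}$ at the midpoints of the links, we arrive at the mapping

$$
\boxed{\begin{aligned}
T_j(t,x)&=-\frac1{2a}\left[i\,(A^j+a\tilde A^j)(t,x+\tfrac12a_j)+r\gamma^0\right],\\
V(t,x)&=\frac{nr}{a}\gamma^0+(B+a\tilde B)(t,x).
\end{aligned}}\tag{8}
$$

### B. Convergence of the many-body state

Let $N,\beta,h$ be constant for $t\le0$, and constant again, possibly with other values, for $t\ge\tau$. Introduce

$$
s_j=\frac{\sin ak_j}{a},\qquad w=\frac ra\sum_j(1-\cos ak_j),
$$

$$
d_a=\sum_j\alpha^I\left(Ne^j_I-\tfrac12arm\,\theta^I_j\right)s_j+(Nm+w)\gamma^0 .\tag{9}
$$

The square of $d_a$ is a scalar $|d_a|^2$. In the two constant regions, Eq. (8) gives $H_a(k)=d_a-\beta^js_j$. The bands are therefore the eigenspaces of $\Sigma_a^{\rm in/out}=d_a/|d_a|$, and the vacuum is the filled lower band. The subscript $a=0$ will denote continuum quantities.

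Let $U_a(t,t')$ be the propagator of $H_a$, and $U_a=U_a(\tau,0)$. The in-vacuum evolves into a Gaussian state $\Omega_a$ with correlation matrix $\frac12(1-U_a\Sigma^{\rm in}_aU_a^\dagger)$.

Lattice and continuum out-particles are identified by a unitary matrix $R_a(k)$, given in Eq. (A9), which satisfies $R_a\Sigma_0^{\rm out}R_a^\dagger=\Sigma_a^{\rm out}$. Leaving the modes outside the BZ unexcited, we regard $\Omega_a$ as a vector in the continuum out Fock space. It is determined by

$$
\Delta_a=R_a^\dagger\left(U_a\Sigma_a^{\rm in}U_a^\dagger-\Sigma_a^{\rm out}\right)R_a,\tag{10}
$$

extended by zero outside the BZ. We write $\langle k\rangle=(1+k^2)^{1/2}$.

*Main result.* For the tunnelings (8) and all sufficiently small $a$, the following statements hold.

**(i)** There are operators $\Delta^{(2)},\Delta^{(3)},\dots$, independent of $a$, such that for all $P\ge2$ and $K\ge0$

$$
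\Big|\langle k|\Delta_a-\Delta_0-\sum_{l=2}^{P-1}a^l\Delta^{(l)}|k'\rangle\Big|\le \frac{C_{P,K}\,a^P}{\langle k\rangle^K\langle k'\rangle^K}.\tag{11}
$$

The matrix elements of $\Delta_0$ and of each $\Delta^{(l)}$ decay faster than any power.

**(ii)** The many-body states satisfy

$$
1-|\langle\Omega_a|\Omega_0\rangle|^2\le Ca^4 .\tag{12}
$$

Hence the outcome probabilities of every measurement on the out-particles agree with the continuum up to $O(a^2)$, uniformly over measurements. The total number $\mathcal N_a$ of particles and antiparticles has an asymptotic expansion

$$
\mathcal N_a\sim\mathcal N_0+a^2\mathcal N^{(2)}+a^3\mathcal N^{(3)}+\dots,\tag{13}
$$

and their total energy $E_a$ has one of the same form.

**(iii)** Drop the assumption on $t\ge\tau$, and fix any $t>0$. Let $Z_J(t)$ be the adiabatic subtraction of order $J$ constructed in Appendix B, which depends only on the metric and finitely many of its time derivatives on the slice $t$. Put

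$$
W_a=U_a(t,0)\Sigma_a^{\rm in}U_a(0,t)-Z_J(t).\tag{14}
$$

If $J>2(n+\ell)$, the kernel $\sum_{k,k'\in\rm BZ}e^{ikx}\langle k|W_a|k'\rangle e^{-ik'y}$ converges uniformly to that of $W_0$, together with all derivatives up to order $\ell$.

The constants depend on $n,m,r,\tau$, on positive lower bounds for $N$ and $h$, and on bounds for finitely many derivatives of the metric. When these bounds are fixed, the constants grow at most exponentially with $\tau$.

### C. Physical interpretation

*Local observables.* Statement (iii) includes the coincidence limit $x=y$. It therefore covers adiabatically subtracted [18] densities, currents and bilinears containing spatial derivatives, at times when the spacetime is still curved.

*Horizons.* Where $h_{ij}\beta^i\beta^j>N^2$, the local bands $-\beta^js_j\pm|d_a|$ cross zero at momenta of order $1/a$. The proof uses only the splitting $2|d_a|$, which does not depend on the shift, so such regions are covered. The error bound $Ca^2e^{C\tau}$ still tends to zero for durations $\tau\le c\ln(1/a)$ with small $c$. A logarithmic limitation is expected from the exponential blueshift at a horizon.

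*Necessity of non-unitary tunnelings.* The matrices (8) are non-unitary already at leading order. Indeed, $4a^2T_j^\dagger T_j\to(A^j)^2+r^2+ir[\gamma^0,A^j]$, which is not a scalar. For two-component spinors non-unitarity cannot be avoided, as an elementary relative of the Nielsen-Ninomiya argument [19] shows.

Suppose that each tunneling of a translation-invariant model is a multiple of a unitary, $T_j=e^{i\varphi_j}(c_j+i\,\mathbf u_j\cdot\boldsymbol\sigma)$ with real $c_j,\mathbf u_j$. Then

$$
T_je^{iak_j}+{\rm h.c.}=2c_j\cos(ak_j+\varphi_j)-2\sin(ak_j+\varphi_j)\,\mathbf u_j\cdot\boldsymbol\sigma .
$$

The band splitting is invariant under each reflection $ak_j+\varphi_j\to\pi-ak_j-\varphi_j$. At a conical band touching the splitting is linear in every direction, so $\cos(ak_j+\varphi_j)\neq0$ for all $j$. Every reflection therefore moves the cone, and it has $2^n-1$ partners.

## III. Case study: Expanding FLRW universe

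### A. Lattice dispersion

Take $ds^2=dt^2-b_x(t)^2dx^2-b_y(t)^2dy^2$ with smooth scale factors, and $\gamma^0=\sigma_z$. Then $B=m\sigma_z$ and $\tilde B=0$, and Eq. (8) becomes

$$
T_j=-\frac1{2a}\left[iv_j\alpha^j-\frac{ar}4\dot b_j\gamma^j+r\sigma_z\right],\qquad V=\Big(m+\frac{2r}a\Big)\sigma_z,\tag{15}
$$

where $v_j=1/b_j-\frac12arm\,b_j$. When the scale factors are constant, the terms linear in $a$ cancel in the dispersion relation,

$$
\epsilon^2=\sum_jv_j^2s_j^2+(m+w)^2=m^2+\frac{k_x^2}{b_x^2}+\frac{k_y^2}{b_y^2}+O(a^2).\tag{16}
$$

For comparison, the lattice Hamiltonian of Ref. [2] for this metric depends on $k_j$ only through $\sin ak_j$. For $L$ divisible by four, its total particle number is exactly four times that of the central region $|k_j|<\pi/2a$. With Eq. (15) the total is $\mathcal N_0+O(a^2)$.

### B. Note on adiabaticity

In the massless isotropic case, $b_x=b_y=b$, the continuum theory creates no particles. This isolates the role of the $\dot b$ term. Define Pauli matrices $\rho_1=\alpha^js_j/|s|$, $\rho_3=\sigma_z$ and $\rho_2=-i\rho_3\rho_1$. Then

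$$
H_a(k)=\frac{|s|}b\rho_1+w\rho_3-\frac{ar\dot b|s|}4\rho_2 .
$$

In the frame rotated by $e^{i\vartheta\rho_2/2}$, with $\tan\vartheta=wb/|s|$, the Hamiltonian is

$$
|d_a|\rho_1+\Big(\frac{\dot\vartheta}2-\frac{ar\dot b|s|}4\Big)\rho_2,\qquad \dot\vartheta=\frac{ar\dot b|k|}2+O(a^3).\tag{17}
$$

With the Wilson term alone, the bands would be coupled by $\dot\vartheta/2$. This produces a spurious pair amplitude of modulus $\frac14a|r||k|\,\big|\int\dot b\,e^{2i|k|\eta}dt\big|+O(a^2)$, where $\eta=\int dt/b$.

The $\dot b$ term in Eq. (15) reduces the coupling to $O(a^3)$ at each $k$. Thus $\Delta_0=\Delta^{(2)}=0$, and Eq. (11) gives $\mathcal N_a=O(a^6)$ for the whole zone.

## IV. Implementation with cold atoms

Equation (8) requires the same kind of control as the proposal of Ref. [2]: a general matrix on each nearest-neighbour link and a Hermitian on-site term. Schemes for matrix tunnelings and Wilson fermions are described in [20]. If $\beta=0$ initially, the in-vacuum is the ground state at half filling. The quantity $\mathcal N_a/2$ is the final population of the upper band, and no momentum selection is needed to discard doublers.

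For a fixed metric, accuracy $\varepsilon$ requires $O(\varepsilon^{-n/2})$ sites, compared with $O(\varepsilon^{-n})$ for a first-order scheme. Equation (13) also justifies extrapolation. For example, $(4\mathcal N_{a/2}-\mathcal N_a)/3=\mathcal N_0+O(a^3)$, and the spacings $a,a/2,\dots,a/(P-1)$ together give a discretization error $O(a^P)$.

## V. Conclusion

We have given explicit nearest-neighbour tunnelings for a Dirac field in a general metric. We have proved that the resulting many-body state converges at second order in the lattice spacing, with the modes at the cutoff included. The results concern free fermions, smooth metrics and finite volume, and we have not optimized the constants. Interactions and the infinite-volume limit remain open.

## Appendix

Parts A and B show that $\Delta_a$ decays rapidly in momentum, uniformly in $a$. Part C expands it in powers of $a$, with errors that grow polynomially in momentum. Part D combines the two estimates, and Part E passes to Fock space. Constants $c,C>0$ never depend on $a$ or on the momenta.

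### A. A symbol calculus uniform in the lattice spacing

We adapt the usual pseudodifferential calculus to the weight

$$
\lambda(k)=\Big(1+\sum_j\frac4{a^2}\sin^2\frac{ak_j}2\Big)^{1/2}.
$$

On the BZ, $\frac2\pi\langle k\rangle\le\lambda\le\langle k\rangle$, and $\lambda=\langle k\rangle$ at $a=0$. Also $a\lambda\le C$. Since $\lambda\ge1$ has Lipschitz constant at most one,

$$
\lambda(k+q)^{\mu}\le(1+|q|)^{|\mu|}\lambda(k)^{\mu}\qquad(\mu\in\mathbb R).\tag{A1}
$$

Consider smooth matrix functions $y(t,x,k)$ that depend on a parameter $a\in[0,a_0]$, are $2\pi$-periodic in $x$, and are $2\pi/a$-periodic in $k\in\mathbb R^n$ when $a>0$. We write $y\in\mathcal S^\mu$ if all derivatives in $(t,x,k)$ are continuous in $a$ and

$$
|\partial_{t,x}^{\kappa}\partial_k^{\nu}y|\le C_{\kappa\nu}\lambda^{\mu-|\nu|}.\tag{A2}
$$

The Fourier coefficients in $y=\sum_{q\in\mathbb Z^n}e^{iqx}y_q(k)$ then obey the same bounds, with an additional factor $\langle q\rangle^{-K}$ for any $K$.

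A symbol defines the operator $\sum_qe^{iqx}y_q(p)$, which we denote by the same letter. It acts on the lattice for $a=2\pi/L$ and on the torus for $a=0$. Acting on plane waves shows that products and adjoints have the symbols

$$
y\#z=\sum_qy(x,k+q)\,z_q(k)e^{iqx},\qquad y^*=\sum_qy_q(k-q)^\dagger e^{-iqx}.
$$

The same formulas hold on $\mathbb R^n$, where an operator determines its symbol. Hence $\#$ is associative and $*$ reverses products.

Insert $y(x,k+q)-y(x,k)=\int_0^1q\cdot\partial_ky(x,k+uq)\,du$ in these formulas and use (A1). The powers of $q$ are absorbed by the decay of the Fourier coefficients. For $y\in\mathcal S^\mu$ and $z\in\mathcal S^{\mu'}$ this gives

$$
y\#z-yz\in\mathcal S^{\mu+\mu'-1},\qquad y^*-y^\dagger\in\mathcal S^{\mu-1}.\tag{A3}
$$

Continuity in $a$ is preserved by dominated convergence. Summing the operator norms of the terms over $q$ gives, in the same way,

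$$
\|\lambda^{\ell}\,y\,\lambda^{-\ell-\mu}\|\le C_\ell .\tag{A4}
$$

From $a\lambda\le C$ we have $a\in\mathcal S^{-1}$ and $s_j,w,\lambda\in\mathcal S^1$. By Eq. (8), the symbol of the lattice Hamiltonian is

$$
H_a=\sum_{q,j}e^{iqx}(A^j_q+a\tilde A^j_q)\,s_j(k+\tfrac q2)+w\gamma^0+B+a\tilde B .\tag{A5}
$$

It satisfies $H_a^*=H_a$ and $H_a-(d-\beta^js_j)\in\mathcal S^0$, where $d=d_a$ is now given by Eq. (9) at every $(t,x)$.

Since $\lambda$ is scalar, (A3) and (A4) show that $\lambda^\ell H_a\lambda^{-\ell}-H_a$ is uniformly bounded. Gronwall's inequality then yields

$$
\|\lambda^\ell U_a(t,t')\lambda^{-\ell}\|\le e^{C_\ell|t-t'|}.\tag{A6}
$$

For $a=0$ this is the standard energy estimate for symmetric hyperbolic systems.

### B. The adiabatic vacuum on the whole Brillouin zone

For small $a_0$, the matrix $Ne^j_I-\frac12arm\,\theta^I_j$ is uniformly invertible. Using $rm\ge0$,

$$
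|d|^2\ge c\,(|s|^2+w^2/r^2)\ge c\sum_j\frac{\sin^2ak_j+(1-\cos ak_j)^2}{a^2}=c\,(\lambda^2-1).
$$

This is where the Wilson term is needed.

Every allowed momentum has $\lambda^2-1\ge\pi^{-2}$. Let $\chi$ be a smooth function of $\lambda$ that equals one in this range and vanishes near $\lambda=1$. Then $\chi/|d|\in\mathcal S^{-1}$ and $\zeta=\chi d/|d|\in\mathcal S^0$, and $\zeta^2-1$ belongs to every $\mathcal S^\mu$.

Define $\delta y=i\partial_ty-H_a\#y+y\#H_a$. This is a derivation, and it raises the order by at most one. We construct symbols $Z_J=Z_J^*$ such that

$$
Z_J-\zeta\in\mathcal S^{-1},\qquad Z_J\#Z_J-1\in\mathcal S^{-J-1},\qquad\delta Z_J\in\mathcal S^{-J}.\tag{A7}
$$

Since $\zeta$ commutes with $d-\beta^js_j$, (A3) shows that $Z_0=\frac12(\zeta+\zeta^*)$ has these properties.

Given $Z_J$, put $F=Z_J\#Z_J-1$ and $Z'=Z_J-\frac12Z_J\#F$. Then

$$
Z'\#Z'-1=-\tfrac34F\#F+\tfrac14F\#F\#F\in\mathcal S^{-J-2}.
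$$

Let $f=\delta Z'$. As $Z'$ is a real polynomial in $Z_J$, we have $f\in\mathcal S^{-J}$ and $f^*=-f$. Applying $\delta$ to the last equation gives $Z'\#f+f\#Z'\in\mathcal S^{-J-1}$. Therefore both $\zeta f+f\zeta$ and $f+f^\dagger$ lie in $\mathcal S^{-J-1}$. Now set

$$
y=\frac{\chi}{2|d|}\,\zeta f\in\mathcal S^{-J-1},\qquad Z_{J+1}=Z'+\tfrac12(y+y^*).
$$

The two properties of $f$ imply that $y^*-y$ and $\zeta y+y\zeta$ lie in $\mathcal S^{-J-2}$. Hence $Z_{J+1}\#Z_{J+1}-1\in\mathcal S^{-J-2}$. Modulo $\mathcal S^{-J-1}$, the scalar $\beta^js_j$ drops out of the commutator, and

$$
\delta Z_{J+1}\equiv f-[d,y]=f-\tfrac12(\zeta^2f-\zeta f\zeta)\equiv0 .
$$

This completes the induction.

In the constant regions all symbols are independent of $t$ and $x$, so $\#$ is the matrix product. By induction $Z_J$ is a scalar multiple of $d$ there, and $f=0$. At allowed momenta $\chi=1$, so also $F=0$. Thus, as operators, $Z_J(0)=\Sigma_a^{\rm in}$ and $Z_J(\tau)=\Sigma_a^{\rm out}$ exactly, for every $J$.

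Differentiating $U_a(0,t)Z_J(t)U_a(t,0)$ and integrating, we find for the operator (14)

$$
W_a=i\int_0^tU_a(t,t')\,\delta Z_J(t')\,U_a(t',t)\,dt' .
$$

By (A4), (A6) and (A7), $\|\lambda^{J/2}W_a\lambda^{J/2}\|\le Ce^{Ct}$. At $t=\tau$ we have $\Delta_a=R_a^\dagger W_aR_a$ for every $J$. Consequently, for all $J$ and $K$, and including $a=0$,

$$
|\langle k|W_a|k'\rangle|\le \frac{C_Je^{C_Jt}}{(\langle k\rangle\langle k'\rangle)^{J/2}},\qquad|\langle k|\Delta_a|k'\rangle|\le \frac{C_Ke^{C_K\tau}}{(\langle k\rangle\langle k'\rangle)^{K}}.\tag{A8}
$$

### C. Expansion in the lattice spacing

Identify lattice functions with trigonometric polynomials whose momenta lie in the BZ, and extend lattice operators by zero. Let $\|\phi\|_\ell=\|\langle p\rangle^\ell\phi\|$. We write $X_a\sim\sum_la^lX^{(l)}$ if for all $P,\ell\ge0$ there is an $M$ such that

$$
\Big\|\Big(X_a-\sum_{l<P}a^lX^{(l)}\Big)\phi\Big\|_\ell\le Ca^P\|\phi\|_{\ell+M}.
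$$

Such expansions multiply as formal power series. The projector $\Pi_a$ on the BZ satisfies $\Pi_a\sim1$, because $a\langle k\rangle\ge\pi$ outside the zone.

*Hamiltonian.* In (A5), a term with $k$ or $k+q$ outside the BZ has $a(|k|+|q|)\ge\pi$. Reduction to the BZ does not increase a momentum, and the coefficients decay rapidly in $q$. These terms are therefore $O(a^P)$ for every $P$, in the above sense. In the remaining terms we expand the sines and cosines, with remainders $O(a^P\langle k\rangle^{P+1}\langle q\rangle^{P+1})$. Thus $H_a\sim\sum_l a^lH^{(l)}$ uniformly in $t$, with $H^{(0)}=H$ and $H^{(1)}$ given by Eq. (6).

*Propagator.* For smooth initial data $\phi$, solve successively

$$
(i\partial_t-H)\phi^{(l)}=\sum_{l'=1}^{l}H^{(l')}\phi^{(l-l')},\qquad\phi^{(l)}(0)=\delta_{l0}\,\phi .
$$

By (A6) at $a=0$, each step loses finitely many derivatives. The function $\Pi_a\sum_{l<P}a^l\phi^{(l)}$ solves the lattice equation up to a source of order $a^P$. Duhamel's formula and (A6) then show that $U_a(t,0)$ has an expansion whose coefficients map $\phi$ to $\phi^{(l)}(t)$.

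By Eq. (5), $(i\partial_t-H)(-iG\phi^{(0)})=H^{(1)}\phi^{(0)}$. This identifies the first coefficient:

$$
U_a(t,0)\sim U_0(t,0)-ia\left[G(t)U_0(t,0)-U_0(t,0)G(0)\right]+\dots
$$

The same argument applies to the backward evolution.

*Vacua.* In a constant region, $G(k)=G^jk_j$. Equations (5) and (6) give $d_a=e^{-iaG}d_0e^{iaG}+O(a^2)$ at fixed $k$. Hence $\Sigma_a=\tilde\Sigma+O(a^2)$, where $\tilde\Sigma=e^{-iaG}\Sigma_0e^{iaG}$. In the out-region, for $a\langle k\rangle\le c$ with small $c$, define

$$
R_a=(1+\Sigma_a\tilde\Sigma)\,\big(2+\{\Sigma_a,\tilde\Sigma\}\big)^{-1/2}e^{-iaG}.\tag{A9}
$$

The matrix $X=1+\Sigma_a\tilde\Sigma$ satisfies $X\tilde\Sigma=\Sigma_aX$ and $X^\dagger X=2+\{\Sigma_a,\tilde\Sigma\}$. So $R_a$ is unitary, carries $\Sigma_0$ to $\Sigma_a$, and equals $1-iaG+O(a^2)$. For $a\langle k\rangle>c$ we take any unitary that carries $\Sigma_0$ to $\Sigma_a$. One exists because both are traceless Hermitian involutions.

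On the complex disc $|a|\le c/\langle k\rangle$ we have $|d_a-d_0|\le C|a|\langle k\rangle^2$, while $|d_0|\ge C^{-1}\langle k\rangle$. For small $c$, the matrices $\Sigma_a$, $R_a^{\pm1}$ and $|d_a|/\langle k\rangle$ therefore extend holomorphically to this disc, with uniform bounds. Cauchy's estimates bound their Taylor remainders of order $P$ by $C(a\langle k\rangle)^P$ when $a\langle k\rangle\le c/2$. For larger $a\langle k\rangle$, the same bound follows from boundedness. These multipliers thus have expansions too.

Multiply the expansions in Eq. (10). At first order, the $G(0)$ terms of the propagators cancel against that of $\Sigma_a^{\rm in}$, and their $G(\tau)$ terms cancel against those of $R_a$. Also $R_a^\dagger\Sigma_a^{\rm out}R_a=\Sigma_0^{\rm out}\Pi_a$. We obtain

$$
\Delta_a\sim\Delta_0+a^2\Delta^{(2)}+a^3\Delta^{(3)}+\dots\tag{A10}
$$

### D. Proof of (i) and (iii)

Fix $k,k'$ and put $z=\langle k\rangle\langle k'\rangle$. Let $u(a)=\langle k|\Delta_a|k'\rangle$, let $u_l$ be its expansion coefficients, and let $\varrho_P=u-\sum_{l<P}a^lu_l$. By (A8) and (A10),

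$$
|u(a)|\le C_Kz^{-K}\ \text{ for all }K,\qquad|\varrho_P(a)|\le C_Pa^Pz^{M_P}.
$$

We first show that each $u_l$ decays faster than any power of $z$. Assume this for the preceding coefficients. From $a^lu_l=\varrho_l-\varrho_{l+1}$,

$$
|u_l|\le C\left(a^{-l}z^{-K}+a\,z^{M_{l+1}}\right).
$$

The left side does not depend on $a$. We may therefore choose an allowed spacing comparable to $z^{-\kappa}$, which is possible because consecutive spacings differ by a factor of at most two. Taking first $\kappa$ and then $K$ large proves the claim.

It follows that $|\varrho_{P+1}|\le Cz^{-K}$ for all $K$. The weighted geometric mean of this bound and of $|\varrho_{P+1}|\le Ca^{P+1}z^{M_{P+1}}$ is

$$
|\varrho_{P+1}|\le C\,a^P\,z^{(PM_{P+1}-K)/(P+1)} .
$$

Since $K$ is arbitrary and $\varrho_P=\varrho_{P+1}+a^Pu_P$, Eq. (11) follows.

For (iii), the matrix elements of $U_a(t,0)\Sigma_a^{\rm in}U_a(0,t)$ converge by Part C. The matrix element $\langle k|Z_J|k'\rangle$ is the sum of $(Z_J)_q(k')$ over $q\equiv k-k'$ modulo $L$. It converges by continuity in $a$ and rapid decay in $q$. The first bound in (A8) does not use the out-region. It dominates the $\ell$ times differentiated kernel by $C\sum_{k,k'}z^{\ell-J/2}$, which is finite for $J>2(n+\ell)$. Dominated convergence proves (iii).

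The duration enters each of these estimates only through finitely many time integrations and applications of (A6). This gives the stated exponential dependence on $\tau$.

### E. Proof of (ii)

The state $\Omega_a$ is the pure Gaussian state with projector $Q_a=\frac12(1-\Sigma_0^{\rm out}-\Delta_a)$. By the Shale-Stinespring criterion [21], such a state is a vector in the out Fock space if its projector differs from the vacuum projector by a Hilbert-Schmidt operator. By (A8) this holds for all $a$, including $a=0$. Equation (11) gives $\|Q_a-Q_0\|_{\rm HS}\le Ca^2$.

If $\|Q_a-Q_0\|_{\rm HS}<1$, the two projectors differ by rotations through their principal angles $\vartheta_i$ in mutually orthogonal planes. Then $\|Q_a-Q_0\|^2_{\rm HS}=2\sum_i\sin^2\vartheta_i$, and the overlap of the two Slater states has modulus $\prod_i\cos\vartheta_i$. Therefore

$$
1-|\langle\Omega_a|\Omega_0\rangle|^2\le\|Q_a-Q_0\|_{\rm HS}^2 .
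$$

The inequality is trivial when the right side is at least one, so Eq. (12) follows. The square root of the left side is the trace distance, which bounds every difference of probabilities.

Finally, the total particle number and the energy above the out-vacuum are

$$
\mathcal N_a=\tfrac14{\rm Tr}\,\Delta_a^2,\qquad E_a=-\tfrac12{\rm Tr}\left[\left(|d_a|\Sigma_0^{\rm out}-\beta^js_j\right)\Delta_a\right].
$$

By Part C, the multiplier in $E_a$ has an expansion with no linear term and with remainders polynomially bounded in $k$. By (i), both traces converge absolutely and can be expanded term by term. This proves Eq. (13) and its analogue for the energy.
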